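\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\newtheorem*{introcor}{Corollary \ref{cor:mukai}}

\def\F{\mathbb{F}}
\def\D{\mathbb{D}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{Coh}
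\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\RlHom{\mathbf{R}\mathcal{H}om}
\def\lExt{\mathcal{E}xt}

\begin{document}

\title{Sharp discriminant bounds for stable sheaves of every rank on surfaces in $\P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stable sheaves, Bogomolov inequality, tilt stability, Noether's theorem}
\subjclass[2010]{14J60 (Primary); 14F05, 14H51 (Secondary)}

\begin{abstract}
We bound the discriminants of slope-stable sheaves of any rank $r \geq 2$ and small degree on every smooth surface of degree $d \geq 4$ in $\P^3$, in all characteristics. For $c_1 = -H$, the least second Chern class is Max Noether's bound for linear series on a plane curve. For $c_1 = 0$ it is at least $2r + d - 4$, with equality if the surface contains a line, and we compute it exactly when the hyperplane class generates the Picard group. This extends the theorem of Schmidt and Sung for rank two sheaves on very general surfaces. In characteristic zero we deduce an extension of Mukai's inequality from quartics to all degrees.
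\end{abstract}

\maketitle

\section{Introduction}

Which Chern classes can a stable sheaf on a given surface have? The Bogomolov inequality \cite{Bog78} provides a necessary condition, but on surfaces of general type sharp conditions are rare. Let $S \subset \P^3$ be a smooth surface of degree $d$ with hyperplane class $H$. The discriminant of a sheaf $E$ of rank $r$ on $S$ is
\[
\Delta(E) = (H \cdot c_1(E))^2 - 2rd \ch_{2,S}(E).
\]
Schmidt and Sung \cite[Theorem 5.1]{SS18} found its minimum for slope-stable sheaves of rank two when $S$ is very general and $d \geq 5$. It is $3d^2 - 4d$ for $c_1 = -H$, and $4d^2$ for $c_1 = 0$.

We extend their theorem to all ranks and to all smooth surfaces. Throughout, $\binom{m}{2} = 0$ for $m < 2$. For $r \geq 2$, let $a = a(r)$ be the least integer with $\binom{a+2}{2} \geq r$, and set
\[
\gamma_r = r + \frac{d(d-3)}{2} - \binom{d-1-a}{2}, \qquad
\kappa_r = \begin{cases}
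2r + \lceil r/2 \rceil (d-4) & \text{if } r \leq 6, \\
\min\{2\gamma_r - d, \, 2\gamma_{r-2}\} & \text{if } r \geq 7.
\end{cases}
\]
By Max Noether's theorem (see \cite{Har86}), $\gamma_r$ is the least degree of a line bundle with $r$ independent sections on a smooth plane curve of degree $d$. For $d \geq 4$ the first values are
\[
\begin{array}{c|ccccccccc}
r & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\ \hline
\gamma_r & d-1 & d & 2d-2 & 2d-1 & 2d & 3d-3 & 3d-2 & 3d-1 & 3d \\
\kappa_r & d & 2d-2 & 2d & 3d-2 & 3d & 4d-2 & 4d & 5d-2 & 5d
\end{array}
\]

\begin{introthm}
Let $S \subset \P^3$ be any smooth surface of degree $d \geq 4$ over an algebraically closed field. Let $E$ be a slope-stable sheaf of rank $r \geq 2$ on $S$, and put $e = -H \cdot c_1(E)$.
\begin{enumerate}
\item If $0 < e \leq d$, then
\[
\Delta(E) \geq e^2 + rd\left(2r + e(d-4) - 2\binom{e-1-a}{2}\right).
\]
Equality forces $h^0(E(H)) = 3r - \min\{e, a+2\}$. It is attained in every rank if $S$ contains a smooth plane curve of degree $e$. In particular, on every $S$ the least value of $c_2(E)$ for $c_1(E) = -H$ is $\gamma_r$.
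\item If $e = 0$, then
\[
\Delta(E) \geq 2rd(2r + d - 4).
\]
Equality is attained with $c_1(E) = 0$ on every $S$ if $r = 2$, and in every rank if $S$ contains a line.
\item If $e = 0$ and $\Pic(S) = \Z H$, then
\[
\Delta(E) \geq 2rd\kappa_r.
\]
Equality is attained in every rank.
\end{enumerate}
\end{introthm}

For $r = 2$ and $e \in \{d, 0\}$ these are the bounds of Schmidt and Sung. The case $d = 5$, $c_1 = -H$ of their result goes back to Mestrano and Simpson \cite{MS11}. Schmidt and Sung ask whether a line on $S$ can lead to a counterexample to their bounds. By the theorem it cannot. Lines do lower the minimum in higher rank, since $\kappa_r > 2r + d - 4$ for $r \geq 3$ and $d \geq 5$. In rank two the theorem covers every first Chern class, because twisting and dualizing lead to $0 \leq e \leq d$.

The closest earlier result in arbitrary rank is Koseki's inequality \cite[Theorem 1.2]{Kos20}, which holds for semistable sheaves of all slopes. For $c_1 = -H$ it gives $c_2 \geq \tfrac{7d}{12} - \tfrac{d}{3r}$, and for $c_1 = 0$ it gives $c_2 \geq 0$. Other strengthenings of the Bogomolov inequality, aimed at stability conditions on Calabi--Yau threefolds, are proved in \cite{Li19, FKLR25}.

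Applying part (ii) to endomorphism bundles gives a bound with no condition on $c_1$. For $d = 4$ it is Mukai's inequality \cite{Muk84}.

\begin{introcor}
Let $S \subset \P^3$ be a smooth surface of degree $d \geq 4$ over an algebraically closed field of characteristic zero. Every slope-stable sheaf $E$ of rank $r \geq 2$ on $S$ satisfies
\[
2rc_2(E) - (r-1)c_1(E)^2 \geq 2(r^2 - 1) + d - 4.
\]
\end{introcor}

\subsection{Ingredients of the proof}

Like \cite{SS18} and \cite{Kos20}, we view $E$ as a torsion sheaf on $\P^3$ and use tilt stability. Instead of listing walls, we bound each difference $h^0(E(k)) - h^0(E(k-1))$ and finish with Riemann--Roch. Counting sections of a torsion sheaf through its tilt Harder--Narasimhan filtration is the method of Feyzbakhsh--Li \cite{FL21} and Li \cite{Li19} for curves.

The difference above is controlled by the Chern character of a subobject $F \to E$ in a tilted heart. To see this we compare a double tilt with the Beilinson heart, as in \cite[Section 8]{BMT14} and \cite{Mac14}; the Euler characteristic is used in a related way in \cite{Mu20}. The same comparison bounds the rank of a stable sheaf on $\P^3$ in terms of $c_2$. That step is modeled on the connectedness of the spectrum \cite{BE78, Har80, OS85}, but needs no restriction theorem.

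The main point is that a subobject for the twist $k$ also yields subobjects for the twists $k \pm 1$. A minimal counterexample to our estimate can therefore be moved to $k = 0$ or $k = d-3$, unless it extends $E$ to $\P^3$. All three situations are excluded by bounds on $\P^3$.

\subsection{Further questions}

Theorem \ref{thm:main} does not address $e > d$. On $\P^3$ itself, the analogous problem for all first Chern classes is solved up to rank four in \cite{Sch21}. If $S$ contains a line, then the bundles with $e = 1$ in part (i) have $2rc_2 - (r-1)c_1^2 = (r-1)(2r+d-2)$. So on such surfaces Corollary \ref{cor:mukai} is sharp for $r = 2$, and its leading term $2r^2$ is optimal. We have not been able to decide whether $(r-1)(2r+d-2)$ is a lower bound in every rank.

\subsection{Structure of the article}

Section \ref{sec:background} collects the facts on stability that we use. Section \ref{sec:p3} contains the bounds on $\P^3$, and Section \ref{sec:surface} the estimate for sections on $S$. The extremal bundles are constructed in Section \ref{sec:main}, where the proofs of the theorem and its corollary are completed.

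\subsection*{Notation}

\begin{center}
\begin{tabular}{r l}
$\F$ & an algebraically closed field of any characteristic \\
$S$ & a smooth surface of degree $d \geq 4$ in $\P^3_{\F}$ \\
$\OO$, $\Omega$ & the structure sheaf and the cotangent bundle of $\P^3$ \\
$\ch_i$ & Chern characters on $\P^3$, viewed as rational numbers \\
$\rk$, $\deg$, $\ch_{2,S}$ & rank, degree $H \cdot c_1$, and second Chern character on $S$ \\
$\HH^i$, $H^i$ & cohomology sheaves and hypercohomology of a complex \\
$F^*$ & the dual sheaf, taken on $S$ for sheaves on $S$ \\
$F^{\vee}$ & the derived dual $\RlHom(F, \OO)$ on $\P^3$
\end{tabular}
\end{center}

\section{Background on stability}
\label{sec:background}

\subsection{Slope stability}

The slope of $F \in \Coh(\P^3)$ is $\mu(F) = \ch_1(F)/\ch_0(F)$, and it is $+\infty$ for torsion sheaves. We write $\mu^+(F)$ and $\mu^-(F)$ for the largest and smallest slopes of its Harder--Narasimhan factors, with $\mu^{\pm}(0) = \mp\infty$. Thus a finite upper bound on $\mu^+(F)$ implies that $F$ is torsion-free. Slope stability on $S$ is defined by $\deg/\rk$. See \cite{HL10} for the general theory.

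The Bogomolov inequality $\ch_1^2 \geq 2\ch_0\ch_2$ holds for slope-semistable sheaves on $\P^3$ in every characteristic \cite{Bog78, Lan04}. We use it in the following form.

\begin{lem}
\label{lem:bog}
Let $F \in \Coh(\P^3)$ and $x, y \in \R$. If $x \leq \mu^-(F)$ and $\mu^+(F) \leq y$, then
\[
2\ch_2(F) - (x+y)\ch_1(F) + xy\ch_0(F) \leq 0.
\]
\end{lem}

\begin{proof}
A Harder--Narasimhan factor of rank $s$ and slope $\mu$ contributes at most $s(\mu - x)(\mu - y)$.
\end{proof}

\subsection{Tilt stability}

For $\beta \in \R$, let $\Coh^{\beta}(\P^3) \subset \Db(\P^3)$ consist of the complexes $Y$ with cohomology sheaves in degrees $-1$ and $0$ such that $\mu^+(\HH^{-1}(Y)) \leq \beta < \mu^-(\HH^0(Y))$. This is the heart of a bounded t-structure. A subobject of a torsion sheaf $V$ in this heart is a morphism of sheaves $\phi\colon F \to V$ with $\mu^+(\ker\phi) \leq \beta < \mu^-(F)$. For $\alpha > 0$ and $\ch^{\beta} = e^{-\beta H}\ch$, the tilt slope is
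\[
\nu_{\alpha,\beta} = \frac{\ch_2^{\beta} - \frac{\alpha^2}{2}\ch_0}{\ch_1^{\beta}},
\]
with value $+\infty$ if the denominator vanishes. We need two facts from \cite{BMT14} and \cite[Corollary 3.11, Appendix B]{BMS16}. Harder--Narasimhan filtrations for $\nu_{\alpha,\beta}$ exist. The objects $\OO(m)$ for $m > \beta$ and $\OO(m)[1]$ for $m < \beta$ are $\nu_{\alpha,\beta}$-stable. Both facts rest only on the Bogomolov inequality on $\P^3$, so they hold in every characteristic.

\subsection{Projective space}

Let $\CC$ be the extension closure of $\OO$, $\OO(-1)[1]$, $\OO(-2)[2]$, $\OO(-3)[3]$. It is the heart of a bounded t-structure on $\Db(\P^3)$ (\cite{Bei78}, \cite[Lemma 3.14]{Mac07}). Checking the four generators shows that every $X \in \CC$ satisfies
\begin{equation}
\label{eq:beilinson}
H^i(X) = H^i(X(-1)) = 0 \ \text{ for } i \neq 0, \qquad H^i(X(1)) = 0 \ \text{ for } i \neq -1, 0.
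\end{equation}
If $\cA$ is another heart with $\CC \subset \langle \cA[1], \cA \rangle$, then $(\cA \cap \CC, \cA \cap \CC[-1])$ is a torsion pair in $\cA$ by \cite[Lemma 1.1.2]{Pol07}.

For $k \in \Z$ and $X \in \Db(\P^3)$ we define the integer
\[
p_k(X) = \chi(X(k)) - \chi(X(k-1)) = \ch_2(X) + \left(k + \tfrac{3}{2}\right)\ch_1(X) + \tfrac{(k+1)(k+2)}{2}\ch_0(X).
\]
By Lemma \ref{lem:bog}, $p_k \leq 0$ on sheaves all of whose Harder--Narasimhan slopes lie in $[-k-2, -k-1]$.

\section{Chern character bounds on projective space}
\label{sec:p3}

Every cohomological estimate in this article comes from the next lemma.

\begin{lem}
\label{lem:sections}
Let $-2 < \beta < -1$ and $Y \in \Coh^{\beta}(\P^3)$. Let $X$ be the zeroth cohomology object of $Y$ with respect to $\CC$. Then $X \in \Coh^{\beta}(\P^3)$, and there is a morphism $X \to Y$ inducing an isomorphism on $H^0$. Moreover, $Y$ has a subobject $Y^+$ in $\Coh^{\beta}(\P^3)$ such that
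\[
0 \leq h^0(Y) - h^0(Y(-1)) = p_0(X) \leq p_0(Y^+), \qquad h^0(Y(1)) - h^0(Y) \geq p_1(X).
\]
\end{lem}

\begin{proof}
For $\alpha^2 = -(\beta+1)(\beta+2)$ we have $\nu := \nu_{\alpha,\beta} + \beta + \tfrac{3}{2} = p_0/\ch_1^{\beta}$. Let $\TT'$ and $\FF'$ be the extension closures of the tilt-semistable objects with $\nu > 0$ and $\nu \leq 0$, respectively. They form a torsion pair, with tilt $\cA = \langle \FF'[1], \TT' \rangle$. The function $p_0$ is non-negative on $\cA$; for objects with $\nu = +\infty$ this follows from Lemma \ref{lem:bog}.

We have $p_0(\OO) = p_0(\OO(-3)) = 1$ and $p_0(\OO(-1)) = p_0(\OO(-2)) = 0$. Hence $\cA$ contains $\OO$, $\OO(-1)[1]$, $\OO(-2)[2]$ and $\OO(-3)[2]$, and so $\CC \subset \langle \cA[1], \cA \rangle$.

Let $Y^+ \subset Y$ be the subobject with $Y^+ \in \TT'$ and $Y/Y^+ \in \FF'$. In $\cA$, the object $Y^+$ has a subobject $X' \in \CC$ with quotient in $\CC[-1]$. Since $Y/Y^+ \in \cA[-1]$, the cone $Z$ of $X' \to Y$ lies in $\langle \CC[-1], \CC[-2] \rangle$. Thus $X' = X$. Being a subobject of $Y^+$ in $\cA$, it lies in $\TT'$ and satisfies $0 \leq p_0(X) \leq p_0(Y^+)$.

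By \eqref{eq:beilinson}, we have $H^i(Z) = H^i(Z(-1)) = 0$ for $i \leq 0$, and $H^{-1}(Z(1)) = 0$. Therefore $H^0(X) \cong H^0(Y)$, and
\[
h^0(Y) = \chi(X), \quad h^0(Y(-1)) = \chi(X(-1)), \quad h^0(Y(1)) \geq h^0(X(1)) \geq \chi(X(1)). \qedhere
\]
\end{proof}

\begin{lem}
\label{lem:spectrum}
Let $G$ be a reflexive sheaf on $\P^3$ or the derived dual of one, and put
\[
x_j(G) = h^1(G(-j)) - h^1(G(-j-1)).
\]
If $j \geq \mu^+(\HH^0(G)) + 2$, then $0 \leq x_j(G) \leq x_{j-1}(G)$. If in addition $x_{j-1}(G) = x_j(G) > 0$, then there is a non-zero morphism $M(j-2) \to \HH^0(G)$, where $M$ is a slope-semistable sheaf of slope zero with $-\ch_2(M) \leq x_j(G)$.
\end{lem}

\begin{proof}
Apart from $\HH^0(G)$, the only cohomology sheaf of $G$ is $\HH^1(G)$, which has finite length. So $Y = G(-j)[1]$ lies in $\Coh^{\beta}(\P^3)$ for all $\beta \in (-2,-1)$. The object $X$ of Lemma \ref{lem:sections} does not depend on $\beta$, and thus lies in all these hearts as well. This means $\mu^+(\HH^{-1}(X)) \leq -2$ and $\mu^-(\HH^0(X)) \geq -1$. We obtain $x_j(G) = p_0(X) \geq 0$ and
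\[
x_{j-1}(G) - x_j(G) \geq p_1(X) - p_0(X) = \ch_1(X(2)) \geq 0.
\]

Suppose that $x_{j-1}(G) = x_j(G) > 0$. Then $B = \HH^0(X)$ has dimension at most one, and $M = \HH^{-1}(X)(2)$ is zero or slope-semistable of slope zero. Moreover, $x_j(G) = \ch_2(B) - \ch_2(M) \geq -\ch_2(M)$. We have $\Hom(B, Y) = 0$. For reflexive $G$ this holds because $B$ has codimension at least two. For $G = F^{\vee}$ it holds because $\Hom(B, Y) = \Hom(F(j), B^{\vee}[1])$ and $B^{\vee}$ is concentrated in degrees at least two. The morphism $X \to Y$ is non-zero, since $h^0(Y) > 0$. Its restriction to $\HH^{-1}(X)[1]$ is therefore non-zero, and gives the required morphism.
\end{proof}

For integers $n \geq 0$ we define the increasing function
\[
R(n) = 2n + \binom{\lfloor (n-3)/2 \rfloor}{2}.
\]

\begin{prop}
\label{prop:p3}
Let $F \in \Coh(\P^3)$.
\begin{enumerate}
\item If $-1 \leq \mu^-(F)$ and $\mu^+(F) < 0$, then $n = -p_{-1}(F)$ is non-negative and $p_0(F) \leq \binom{n+1}{2}$.
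\item If $F$ is slope-stable of rank $r \geq 2$ with $\ch_1(F) = 0$ and $\ch_2(F) = -n$, then $r \leq R(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $n \geq 0$ by Lemma \ref{lem:bog}. Passing to $F^{**}$ does not decrease $\ch_2$, so we may assume that $F$ is reflexive. Put $x_j = x_j(F)$ and $y_j = x_j(F^{\vee})$. Serre duality gives $y_j = h^2(F(j-4)) - h^2(F(j-3))$. Since $H^1(F(-j)) = H^2(F(j)) = 0$ for $j \gg 0$, we have
\[
h^1(F(-1)) = \sum_{j \geq 1} x_j, \qquad h^2(F(-3)) = \sum_{j \geq 1} y_j.
\]

(i) The groups $H^0(F(j))$ and $H^3(F(j))$ vanish for $-2 \leq j \leq 0$. Therefore $n = x_1 + y_2$ and $p_0(F) \leq h^1(F(-1)) - y_3$. By Lemma \ref{lem:spectrum}, we have $y_2 \geq y_3 \geq 0$, and the sequence $x_1, x_2, \ldots$ decreases strictly until it reaches zero, where it stays. Hence $p_0(F) \leq n + (n-1) + \cdots + 1$.

(ii) Now $H^0(F(j)) = H^3(F(j)) = 0$ for $-4 \leq j \leq 0$. From $p_{-1}(F) = p_{-2}(F) = -n$ and $p_0(F) = p_{-3}(F) = r - n$ we get
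\begin{equation}
\label{eq:xy}
x_1 + y_2 = x_2 + y_1 = n, \qquad r \leq n - y_3 + \sum_{j \geq 1} x_j, \qquad r \leq n - x_3 + \sum_{j \geq 1} y_j.
\end{equation}
By Lemma \ref{lem:spectrum}, both sequences are non-negative and non-increasing for $j \geq 1$, and a positive value can only be repeated at $j = 1, 2$.

Suppose that $x_1 = x_2 > 0$, and consider the resulting morphism $M \to F$. By stability, its cokernel has dimension at most one, and its kernel is zero or slope-semistable of slope zero. Thus $x_2 \geq -\ch_2(M) \geq n$. Then $y_j = 0$ for all $j \geq 1$, and $r \leq n$. The case $y_1 = y_2 > 0$ is the same, with $F^*$ in place of $F$.

So we may assume that both sequences decrease strictly until they vanish. By the symmetry of \eqref{eq:xy} we may also assume $x_3 \leq y_3$. Let $b = \lfloor (n-3)/2 \rfloor$. If $y_3 \leq \max\{b, 0\}$, then adding the two inequalities gives
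\[
2r \leq 4n + \binom{x_3}{2} + \binom{y_3}{2} \leq 2R(n).
\]
Otherwise $n \geq y_1 \geq 3$, so $b \geq 0$, and $y_3 \geq b+1$, $y_2 \geq b+2$, $y_1 \geq b+3$. It follows that $x_1 \leq n - b - 2$ and $x_2 \leq n - b - 3 \leq b+1$. Therefore
\[
r \leq n - (b+1) + (n - b - 2) + \binom{b+2}{2} = R(n) - 2. \qedhere
\]
\end{proof}

\section{Subobjects of sheaves supported on surfaces}
\label{sec:surface}

We regard sheaves on $S$ as torsion sheaves on $\P^3$. By Grothendieck--Riemann--Roch, $V \in \Coh(S)$ has $\ch_1(V) = d\rk V$ and $\ch_2(V) = \deg V - \tfrac{d^2}{2}\rk V$.

\begin{defn}
Let $V$ be a vector bundle of rank $r$ on $S$, and let $k \geq 0$ be an integer. A \emph{$k$-approximation} of $V$ is a morphism $\phi\colon F \to V$ in $\Coh(\P^3)$ with $\mu^-(F) \geq -k-1$ and $\mu^+(\ker\phi) \leq -k-2$. Its \emph{defect} is
\[
\eps = r\binom{k+2}{2} - p_k(F).
\]
We also attach to it the integers
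\[
u = \ch_1(F) + (k+1)(\ch_0(F) - r), \qquad v = \ch_1(F) + (k+2)(\ch_0(F) - r).
\]
\end{defn}

For example, $\OO^{\oplus r} \to \OO_S^{\oplus r}$ has $\eps = u = v = 0$ for $k \leq d-2$. This section is devoted to a lower bound for the defect of a stable bundle. Let $n_r$ be the least integer $n \geq 0$ with $R(n) \geq r$.

\begin{prop}
\label{prop:defect}
Let $E \not\cong \OO_S$ be a slope-stable vector bundle of rank $r$ and degree $-e$ on $S$. For $0 \leq k \leq d-3$, every $k$-approximation of $E$ has defect at least $\psi(k)$, where
\begin{enumerate}
\item $\psi(k) = \min\{e, k+1+a\}$ if $0 < e \leq d$ and $r \geq 2$;
\item $\psi(k) = 1$ if $e = 0$;
\item $\psi(k) = \min\{d, n_r, k+1+a, d-2-k+a\}$ if $e = 0$, $r \geq 2$ and $\Pic(S) = \Z H$.
\end{enumerate}
\end{prop}

\begin{cor}
\label{cor:h0}
In each case of Proposition \ref{prop:defect}, and for $0 \leq k \leq d-3$,
\[
h^0(E(k)) - h^0(E(k-1)) \leq r\binom{k+2}{2} - \psi(k).
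\]
If $e = d$ and $r \geq 2$, then moreover $h^0(E^*) \leq r+1$.
\end{cor}

The first lemma produces approximations.

\begin{lem}
\label{lem:moves}
Let $V$ be a vector bundle of rank $r$ on $S$, and let $k \geq 0$.
\begin{enumerate}
\item There is a $k$-approximation with $h^0(V(k)) - h^0(V(k-1)) \leq r\binom{k+2}{2} - \eps$.
\item Given a $k$-approximation with invariants $(\eps, u, v)$, there is a $(k+1)$-approximation of defect at most $\eps - v$. If $k \geq 1$, there is a $(k-1)$-approximation of defect at most $\eps + u$.
\item Given a $k$-approximation with invariants $(\eps, u, v)$ and $k \leq d-3$, there is a $(d-3-k)$-approximation of $V^*$ with invariants $(\eps', -v, -u)$, where $\eps' \leq \eps + \deg V$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\phi\colon F \to V$ satisfies the weaker conditions $\mu^-(F) \geq -l-2$ and $\mu^+(\ker\phi) \leq -l-1$. Divide $F$ by the part of the Harder--Narasimhan filtration of $\ker\phi$ with slopes greater than $-l-2$. Then pass to the part of the filtration of the quotient with slopes at least $-l-1$. The result is an $l$-approximation. The two discarded sheaves have slopes in $[-l-2,-l-1]$, so $p_l$ has not decreased.

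For (i), apply this with $l = k$ to $Y^+(-k)$, where $Y^+ \subset V(k)$ is given by Lemma \ref{lem:sections}. For (ii), apply it with $l = k \pm 1$, and note that
\begin{equation}
\label{eq:shift}
rp_{k+1}(\OO) - p_{k+1}(F) = \eps - v, \qquad rp_{k-1}(\OO) - p_{k-1}(F) = \eps + u.
\end{equation}

For (iii), let $K$, $Q$ and $G$ be the kernel, cokernel and cone of $\phi$. The functor $\D = \RlHom(\,\cdot\,, \OO(-d))[1]$ sends $V$ to $V^*$. Let $F' = \HH^0(\D G)$. The triangle $\D G \to V^* \to \D F$ gives a morphism $F' \to V^*$ with kernel $F^*(-d)$, and $\mu^+(F^*(-d)) \leq k+1-d$. The triangle $\D Q \to \D G \to K^{\vee}(-d)$ gives an exact sequence
\[
0 \to \lExt^1(Q, \OO(-d)) \to F' \to K^*(-d) \to \lExt^2(Q, \OO(-d)).
\]
Hence $\mu^-(F') \geq k+2-d$, and $F' \to V^*$ is a $(d-3-k)$-approximation.

As $Q$ is torsion and $K$ is torsion-free, the other cohomology sheaves of $\D G$ are $\HH^1$, of dimension at most one, and $\HH^2$, of finite length. So $F'$ and $\D G$ have the same $\ch_0$ and $\ch_1$, and $\ch_2(F') \geq \ch_2(\D G)$. If $i + j = d-3$, then $p_j(\D G) = -p_i(G)$ by Serre duality, and $p_i(V) = \deg V + rp_i(\OO) - rp_j(\OO)$. Therefore
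\[
rp_j(\OO) - p_j(\D G) = rp_i(\OO) - p_i(F) + \deg V.
\]
The claim follows by taking $i = k-1, k, k+1$ and using \eqref{eq:shift}.
\end{proof}

Let $\phi\colon F \to V$ be a $k$-approximation. We write $F_+ \subset F$ for the part of the Harder--Narasimhan filtration with non-negative slopes, and put $F_- = F/F_+$ and $V_+ = \phi(F_+)$. The torsion subsheaf $T \subset F_+$ injects into $V$, because $\ker\phi$ is torsion-free. Define
\[
t = \rk T, \qquad c = \ch_1(F_+/T), \qquad m = \ch_0(F_+) + t - \rk V_+.
\]
We call the approximation \emph{regular} if $t = c = m = 0$. In that case $F_+$ is zero or slope-semistable of slope zero, and $\ch_0(F_+) = \rk V_+$. If $V_+ = 0$, then $F_+ \subset \ker\phi$, so $F_+ = 0$ and the approximation is regular.

Let $q_j = -\ch_2 - \tfrac{j}{2}\ch_1$. Expanding the definitions gives
\begin{equation}
\label{eq:q}
q_{k+1}(F) = \eps + \frac{k+2}{2}u, \qquad q_{k+2}(F) = \eps + \frac{k+1}{2}v.
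\end{equation}
The next lemma uses that $V$ is annihilated by the equation of $S$. The rank count behind $m \geq 0$ also underlies the bounds on the largest wall in \cite[Section 4]{SS18} and \cite{FL21, Li19}.

\begin{lem}
\label{lem:basic}
Let $0 \leq k \leq d-3$ and $j \in \{k+1, k+2\}$. For every $k$-approximation, the numbers $t$, $c$, $m$ and $q_j(F_-)$ are non-negative, and
\begin{equation}
\label{eq:basic}
q_j(F_+) + \deg V_+ \geq \frac{d}{2}\bigl(t(d-j) + 2m + c\bigr).
\end{equation}
If the approximation is not regular, then
\begin{equation}
\label{eq:irregular}
q_j(F_+) + \deg V_+ \geq d - \frac{j+1}{2}.
\end{equation}
\end{lem}

\begin{proof}
Clearly $t, c \geq 0$. The sheaf $V_+/T$ is a quotient of $(F_+/T)|_S$, which has rank $\ch_0(F_+)$ on $S$. So $m \geq 0$. The slopes of $F_-$ lie in $[-j, 0]$, and Lemma \ref{lem:bog} gives $q_j(F_-) \geq 0$.

Let $L = (F_+ \cap \ker\phi)(d)$. Multiplication by the equation of $S$ embeds $F_+/T$ into $L$ with torsion cokernel. Hence $0 \leq \mu^-(L)$ and $\mu^+(L) \leq d-k-2$. From $0 \to L(-d) \to F_+ \to V_+ \to 0$ we compute
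\[
\ch_1(L) = c + md, \qquad \ch_2(L) = \ch_2(F_+) - \deg V_+ + cd + \frac{d^2}{2}(t+m).
\]
For any $\lambda \geq \mu^+(L)$, Lemma \ref{lem:bog} says that $2\ch_2(L) \leq \lambda\ch_1(L)$. This is equivalent to
\[
2\bigl(q_j(F_+) + \deg V_+\bigr) \geq td(d-j) + md(d-\lambda) + c(2d - j - \lambda).
\]
The choice $\lambda = d-k-2$ proves \eqref{eq:basic}. As $j \leq d-1$, this implies \eqref{eq:irregular} unless $(t,m,c) = (0,0,1)$. In that case $\ch_1(L) = 1$ and $\mu^-(L) \geq 0$, so we may choose $\lambda = 1$.
\end{proof}

\begin{lem}
\label{lem:extension}
Let $V$ be a slope-stable vector bundle of rank $r$ on $S$.
\begin{enumerate}
\item Let $F$ be a torsion-free sheaf on $\P^3$ with $\ch_0(F) = r$ and $d\ch_1(F) = \deg V$. If there is a morphism $F \to V$ whose cokernel has finite length, then $F$ is slope-stable and $\det V \cong \OO_S(\ch_1(F))$.
\item Assume that $\deg V = 0$ and $V \not\cong \OO_S$. If a regular approximation of $V$ has $V_+ \neq 0$ and $\deg V_+ = 0$, then $r \leq R(-\ch_2(F_+))$.
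\end{enumerate}
\end{lem}

\begin{proof}
(i) The kernel of $F|_S \to V$ has rank and degree zero. So this map is an isomorphism outside a finite set, which gives the determinant. If $F' \subset F$ is saturated, then $F'|_S \to F|_S$ is injective. Thus $V$ has a subsheaf of rank $\ch_0(F')$ and degree $d\ch_1(F')$, and the stability of $F$ follows from that of $V$.

(ii) By stability, $V/V_+$ has finite length, so (i) applies to $F_+$. Since $V \not\cong \OO_S$, we get $r \geq 2$. Now use Proposition \ref{prop:p3}(ii).
\end{proof}

\begin{lem}
\label{lem:level0}
Let $V$ be a slope-semistable vector bundle of rank $r$ on $S$ with $\deg V \leq 0$. Every $0$-approximation with $\eps < d$ and $u < 0$ is regular. Moreover, $n = -\deg V_+$ satisfies $0 \leq n < \eps$ and
\[
r \leq \rk V_+ + \binom{\eps + 1 - n}{2}.
\]
\end{lem}

\begin{proof}
Put $n_{\pm} = q_1(F_{\pm}) = -p_{-1}(F_{\pm})$. By Lemma \ref{lem:basic} and \eqref{eq:q}, we have $n_+ \geq n \geq 0$, $n_- \geq 0$ and
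\[
n_+ + n_- = \eps + u \leq \eps - 1 \leq d-2.
\]
So $n < \eps$, and \eqref{eq:irregular} fails for $j = 1$. Hence the approximation is regular, and $p_0(F_+) = \rk V_+ - n_+$. Proposition \ref{prop:p3}(i) gives $p_0(F_-) \leq \binom{n_- + 1}{2} \leq \binom{\eps - n_+}{2}$. Therefore
\[
r = \eps + p_0(F) \leq \rk V_+ + (\eps - n_+) + \binom{\eps - n_+}{2} \leq \rk V_+ + \binom{\eps + 1 - n}{2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
We treat the three cases together. Any $k$-approximation satisfies $u \leq rd$, because $\ch_1 + (k+1)\ch_0$ is non-positive on its kernel. By \eqref{eq:q} and Lemma \ref{lem:basic}, the defects for $0 \leq k \leq d-3$ are therefore bounded below.

Assume that the statement fails. Among all $k$-approximations with $0 \leq k \leq d-3$ and $\eps < \psi(k)$, choose one with $\eps$ minimal. In case (i) we then take $k$ as large as possible. In cases (ii) and (iii) we minimize over approximations of both $E$ and $E^*$. In these two cases $\psi(d-3-k) = \psi(k)$, so Lemma \ref{lem:moves}(iii) turns a minimal counterexample into another one. Note that $\eps < d$ in all cases.

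\emph{Step 1: $u \geq 0$.} Suppose that $u < 0$. Consecutive values of $\psi$ differ by at most one, so Lemma \ref{lem:moves}(ii) and minimality force $k = 0$. Then Lemma \ref{lem:level0} applies, with $0 \leq n < \eps$.

In case (i), stability gives $\rk V_+ \leq nr/e$. Since $\eps + 1 \leq e$, we obtain
\[
r \leq \frac{e}{e-n}\binom{\eps+1-n}{2} \leq \frac{\eps+1}{\eps+1-n}\binom{\eps+1-n}{2} \leq \binom{\eps+1}{2}.
\]
This means $\eps \geq a+1$. In case (ii) we have $\eps > n \geq 0$. In case (iii), $n$ is divisible by $d$, so $n = 0$. If $V_+ = 0$, then again $r \leq \binom{\eps+1}{2}$ and $\eps \geq a+1$. If $V_+ \neq 0$, then Lemma \ref{lem:extension}(ii) gives $n_r \leq q_1(F_+) \leq q_1(F) < \eps$. Each conclusion contradicts $\eps < \psi(0)$.

\emph{Step 2: $v \leq 0$, and $v < 0$ in case (i).} In cases (ii) and (iii) this is Step 1 for the dual approximation. In case (i), suppose that $v \geq 0$. As $\psi$ is non-decreasing, Lemma \ref{lem:moves}(ii) and our choices force $k = d-3$. By Lemma \ref{lem:moves}(iii) and \eqref{eq:q}, there is a $0$-approximation $F' \to E^*$ with
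\[
q_1(F'_+) \leq q_1(F') \leq \eps - e - v \leq -1.
\]
The image $V'_+$ of $F'_+$ has degree at most $e \leq d$. So \eqref{eq:basic} shows that the numbers $t'$, $m'$, $c'$ of this approximation satisfy $t' = m' = 0$ and $c' \leq 1$. If $c' = 0$, then $q_1(F'_+) \geq 0$ by the Bogomolov inequality. Hence $c' = 1$, and \eqref{eq:irregular} forces $\deg V'_+ = e = d$ and $q_1(F'_+) = -1$. By stability, $E^*/V'_+$ has finite length. Lemma \ref{lem:extension}(i) shows that $F'_+$ is slope-stable, with $(\ch_0, \ch_1, \ch_2) = (r, 1, \tfrac{1}{2})$. For $r \geq 2$ this violates the Bogomolov inequality.

\emph{Step 3: reduction to a regular approximation.} In case (iii) we first arrange $k \leq d-4$, by dualizing if $k = d-3$. Suppose that the approximation is not regular. Then $V_+ \neq 0$, and \eqref{eq:q} and \eqref{eq:irregular} give
\[
\eps \geq d - \frac{k+3}{2} - \frac{k+1}{2}v - \deg V_+.
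\]
In case (i) we have $v \leq -1$ and $\deg V_+ \leq -1$, so $\eps \geq d$. In case (ii) we get $\eps > 0$. Both are contradictions.

In case (iii) we have $q_{k+2}(F_+) \leq \eps < d$. Since $d$ divides $\deg V_+$, inequality \eqref{eq:basic} gives $\deg V_+ = 0$ and $t = m = 0$. By stability, $\ch_0(F_+) = \rk V_+ = r$. On the other hand, $\ch_0(F) = r + v - u \leq r$. It follows that $F = F_+$ and $u = v = 0$. Then $c = \ch_1(F) = 0$, so the approximation is regular after all.

\emph{Step 4: conclusion.} Regularity gives $\ch_1(F) = \ch_1(F_-) \leq 0$. But $\ch_1(F) = (k+2)u - (k+1)v$, so Steps 1 and 2 imply $u = v = 0$ and $F_- = 0$. In case (i) this contradicts Step 2. In the other two cases we get $\rk V_+ = \ch_0(F) = r$, and
\[
0 \leq -\deg V_+ \leq q_{k+1}(F) = -\ch_2(F) = \eps.
\]
This forces $\deg V_+ = 0$, because $\eps \leq 0$ in case (ii) and $\eps < d$ in case (iii). By Lemma \ref{lem:extension}(ii) we have $\eps \geq n_r \geq 1$, a contradiction.
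\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:h0}]
The first claim follows from Lemma \ref{lem:moves}(i). Let $e = d$ and $r \geq 2$. Then $H^0(E^*(-1)) = 0$ by stability, so $E^*$ has a $0$-approximation with $h^0(E^*) \leq r - \eps$. Lemma \ref{lem:moves}(iii) and Proposition \ref{prop:defect} give $\eps + d \geq \psi(d-3) \geq d-1$.
\end{proof}

\section{The main theorem}
\label{sec:main}

\begin{thm}
\label{thm:main}
Let $S \subset \P^3$ be any smooth surface of degree $d \geq 4$ over an algebraically closed field. Let $E$ be a slope-stable sheaf of rank $r \geq 2$ on $S$, and put $e = -H \cdot c_1(E)$.
\begin{enumerate}
\item If $0 < e \leq d$, then
\[
\Delta(E) \geq e^2 + rd\left(2r + e(d-4) - 2\binom{e-1-a}{2}\right).
\]
Equality forces $h^0(E(H)) = 3r - \min\{e, a+2\}$. It is attained in every rank if $S$ contains a smooth plane curve of degree $e$. In particular, on every $S$ the least value of $c_2(E)$ for $c_1(E) = -H$ is $\gamma_r$.
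\item If $e = 0$, then
\[
\Delta(E) \geq 2rd(2r + d - 4).
\]
Equality is attained with $c_1(E) = 0$ on every $S$ if $r = 2$, and in every rank if $S$ contains a line.
\item If $e = 0$ and $\Pic(S) = \Z H$, then
\[
\Delta(E) \geq 2rd\kappa_r.
\]
Equality is attained in every rank.
\end{enumerate}
\end{thm}

The extremal bundles come first. Two lemmas will take care of their stability.

\begin{lem}
\label{lem:trivial}
Let $G \subset \OO_S^{\oplus r}$ be a saturated subsheaf of rank $s \geq 1$ with $\deg G > -d$. Then either $G$ is generated by constant sections, or $\deg G = 1-d$ and $h^0(G) \geq s-1$.
\end{lem}

\begin{proof}
The Pl\"ucker coordinates of $G$ are sections of $M = \det G^*$. If they are all proportional, then $G$ is constant. Otherwise $h^0(M) \geq 2$. Since $\deg M < d$, the space $H^0(M)$ injects into $H^0(M|_C)$ for a smooth plane section $C$. An effective divisor of degree at most $d-2$ on $C$ imposes independent conditions on $\omega_C = \OO_C(d-3)$, and therefore does not move. Hence $\deg M = d-1$ and $h^0(M) = 2$. So $G$ defines a rational map onto a line in the Grassmannian. All subspaces on such a line contain a fixed subspace of dimension $s-1$.
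\end{proof}

\begin{lem}
\label{lem:modify}
Let $W$ be a vector bundle on $S$ with $c_1(W) = 0$. Let $A$ and $B$ be line bundles on linearly equivalent smooth irreducible curves $C_1, C_2 \subset S$ of degree $e$, and let $\sigma\colon W \to A$ and $\tau\colon W^* \to B$ be surjective. Assume that all non-zero subsheaves of $\ker\sigma$ and $\ker\tau$ have degree at most $-e$, and that $\tau$ extends to $\tilde{\tau}\colon (\ker\sigma)^* \to B$. Then $E = (\ker\tilde{\tau})^*$ is a vector bundle with
\[
c_1(E) = 0, \qquad \ch_{2,S}(E) = \ch_{2,S}(W) - \ch_{2,S}(A) - \ch_{2,S}(B).
\]
If $E$ is not slope-stable, then there is a saturated subsheaf $G \subset W$ of degree $-e$ with $\sigma(G) = 0$ and $\tau(G^{\perp}) = 0$, where $G^{\perp} = (W/G)^* \subset W^*$.
\end{lem}

\begin{proof}
Elementary modifications of vector bundles are locally free, and the Chern classes follow by additivity. The bundle $E' = \ker\sigma$ is contained in $E$, and $E/E'$ is a line bundle on $C_2$. Let $M \subset E$ be saturated with $0 < \rk M < \rk E$ and $\deg M \geq 0$. Then $M' = M \cap E'$ has degree at most $-e$, so $M/M'$ is a non-zero subsheaf of $E/E'$. Hence $\deg M' = -e$, and $E'/M' \to E/M$ is an isomorphism outside a finite set.

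Let $G$ be the saturation of $M'$ in $W$. Inside $E'^*$ we have $G^{\perp} \subset (E'/M')^* = (E/M)^* \subset E^*$, so $\tau(G^{\perp}) = 0$. It follows that $\deg G = \deg G^{\perp} \leq -e$. The subsheaf $G/M'$ of $A$ must then vanish, and $G = M'$.
\end{proof}

\begin{proof}[Proof of the existence statements in Theorem \ref{thm:main}]
(i) We use Lazarsfeld--Mukai bundles \cite{Laz86}. Let $C \subset S$ be a smooth plane curve of degree $e$, and let $l$ be minimal with $h^0(\OO_C(l)) \geq r$. Then $l \geq a$, with equality if $a < e$. Choose an effective divisor $D$ on $C$ of degree $h^0(\OO_C(l)) - r \leq l$. Every subscheme of length at most $l+1$ imposes independent conditions on forms of degree $l$. So $A = \OO_C(l)(-D)$ is globally generated, with
\[
h^0(A) = r, \qquad h^1(A) = h^1(\OO_C(l)) = \binom{e-1-a}{2}.
\]
Let $E$ be the kernel of $H^0(A) \otimes \OO_S \to A$. Then $c_1(E) = -C$, and Riemann--Roch gives
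\[
-\ch_{2,S}(E) = \ch_{2,S}(A) = r + \frac{e(d-4)}{2} - \binom{e-1-a}{2}.
\]
This is equality in the bound. For a plane section $C$ it reads $\ch_{2,S}(A) = \gamma_r - \tfrac{d}{2}$ and $c_2(E) = \gamma_r$.

Suppose that $G \subset E$ is saturated of rank $0 < s < r$, with $\deg G \geq -es/r$. Its saturation $\overline{G}$ in $\OO_S^{\oplus r}$ has degree at most zero, and $\overline{G}/G \subset A$. As $\deg G > -e$, we get $\overline{G} = G$. Since $H^0(E) = 0$, Lemma \ref{lem:trivial} gives $s = 1$ and $\deg G = 1-d < -e/r$. This contradiction shows that $E$ is slope-stable.

\smallskip
(ii) Let $N$ be the restriction to $S$ of a null correlation bundle, so that
\[
0 \to \OO_S(-1) \to \Omega(1)|_S \to N \to 0.
\]
It has rank two, $c_1(N) = 0$, $c_2(N) = d$, $h^0(N) = 0$ and $h^0(N(1)) \geq 5$. Suppose that $M \subset N$ is a saturated line bundle with $\deg M \geq 0$. Its preimage in $\Omega(1)|_S \subset \OO_S^{\oplus 4}$ is saturated of rank two, has degree $\deg M - d$, and has no sections. Lemma \ref{lem:trivial} gives $\deg M = 0$. As $M \not\cong \OO_S$, Corollary \ref{cor:h0} shows $h^0(M^{\pm 1}(1)) \leq 2$. Then $h^0(N(1)) \leq 4$, a contradiction. So $N$ is slope-stable.

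Now let $L \subset S$ be a line with coordinates $x, y$. Take $W = \OO_S^{\oplus r}$ and $A = B = \OO_L(r-1)$. Choose non-zero scalars $\lambda_0, \ldots, \lambda_{r-1}$ with sum zero, and set
\[
\sigma = (x^iy^{r-1-i})_{0 \leq i < r}, \qquad \tau = (\lambda_i x^{r-1-i}y^i)_{0 \leq i < r}.
\]
Both kernels are slope-stable of degree $-1$ by (i). Since $L^2 = 2-d$, there is an exact sequence
\[
0 \to \OO_L(r+d-3) \to (\ker\sigma)|_L \to \OO_L^{\oplus r} \xrightarrow{\sigma} A \to 0.
\]
The transpose $\OO_L(1-r) \to \OO_L^{\oplus r}$ of $\tau$ is annihilated by $\sigma$. It lifts to $(\ker\sigma)|_L$ because $H^1(\OO_L(2r+d-4)) = 0$. This means that $\tau$ extends to $(\ker\sigma)^*$. By Lemma \ref{lem:trivial}, $W$ has no saturated subsheaf of degree $-1$. So Lemma \ref{lem:modify} produces a slope-stable bundle with $c_1 = 0$ and $c_2 = 2\ch_{2,S}(A) = 2r+d-4$.

\smallskip
(iii) Assume that $\Pic(S) = \Z H$. We need slope-stable bundles with $c_1 = 0$ and $c_2 = \kappa_r$. For $r = 2$ we have $N$. In ranks three and four we use that a bundle with $c_1 = 0$ is slope-stable if $H^0(\bigwedge^j E) = 0$ for $0 < j < r$.

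\emph{Rank three.} Let $E'$ be the rank four bundle from (i) for a plane section $C = S \cap \{w = 0\}$, with $D$ consisting of two distinct points. In suitable coordinates $x, y, z, w$, a basis of $H^0(A)$ is $z^2, xz, yz, xy$. For $\lambda \neq 0, -1$, the vector $(w, \lambda y, x, -(\lambda+1)z)$ defines a subbundle $\OO_S(-1) \subset E'$. The quotient $E$ has $c_1 = 0$, $c_2 = \gamma_4 = 2d-2$ and no sections. The sequence $0 \to \OO_S^{\oplus 4} \to E'^* \to A^{-1}(1) \to 0$ gives $H^0(E'^*) = \F^4$. This space maps isomorphically onto $H^0(\OO_S(1))$, so $H^0(E^*) = 0$.

\emph{Rank four.} Let $\omega = (\omega_{ij})$ be an invertible $8 \times 8$ matrix made of four linearly independent alternating $4 \times 4$ blocks. Identify the middle terms of two copies of the Euler sequence and of its dual by $\omega$. This gives a monad
\[
\OO_S(-1)^{\oplus 2} \to \OO_S^{\oplus 8} \to \OO_S(1)^{\oplus 2}.
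\]
Its cohomology is the bundle $E = \operatorname{coker}\bigl((\omega_{ij})\colon \OO_S(-1)^{\oplus 2} \to \Omega(1)|_S^{\oplus 2}\bigr)$, with $c_1 = 0$ and $c_2 = 2d$. The dual monad presents $E^*$ in the same way by $(\omega_{ji})$. Hence $H^0(E) = H^0(E^*) = 0$. The bundle $\Omega(1)|_S$ is the rank three bundle from (i), so it is simple. Moreover, $\Ext^1(\Omega(1)|_S, \OO_S(-1)) = H^1(\Omega(d-2)|_S)^* = 0$ by the Euler sequence. Thus every morphism $E^* \to E$ comes from scalar $2 \times 2$ matrices $P, Q$ with $Q(\omega_{ji}) = (\omega_{ij})P$. Linear independence of the $\omega_{ij}$ forces $P = Q = 0$. So $\bigwedge^2 E \subset E \otimes E$ has no sections.

\emph{Rank at least five.} We have $\kappa_r = 2\gamma_r - d$ for $r = 5, 6$. It therefore suffices to construct, for each $s \geq 5$, one bundle of rank $s$ with $c_2 = 2\gamma_s - d$ and one of rank $s+2$ with $c_2 = 2\gamma_s$.

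Let $C_1$ and $C_2$ be smooth plane sections meeting transversally in $Z$. Let $A = \OO_{C_1}(l)(-D_1)$ and $B = \OO_{C_2}(l)(-D_2)$ be as in (i), with $s$ sections and with $D_1$, $D_2$ general. Here $l \geq 2$, so $\deg D_i \leq l < h^0(\OO_{C_i}(l-1))$, and $D_i$ imposes independent conditions on $H^0(\OO_{C_i}(l-1))$. Consequently the restriction maps from $H^0(A)$ and $H^0(B)$ to $H^0(\OO_Z(l))$ have non-zero kernels, and both have the same image as $H^0(\OO(l))$. Choose bases $(\sigma_i)$ and $(\tau_i)$ with $\sigma_i|_Z = \tau_i|_Z$ and $\sigma_s|_Z = 0$. For $W = \OO_S^{\oplus s}$ define
\[
\sigma = (\sigma_1, \sigma_2, \sigma_3, \sigma_4, \ldots), \qquad \tau = (\tau_2, -\tau_1, \tau_4, -\tau_3, \ldots),
\]
where the last entry of $\tau$ is $\tau_s$ if $s$ is odd. For $W = \OO_S^{\oplus s} \oplus N$ add non-zero components $N \to A(-Z) \subset A$ and $N^* \to B$. They exist because $N \cong N^*$, because $H^0(A(-Z)) \neq 0$, and because the trivial summand of $\Omega(1)|_{C_i}$ gives a non-zero section of $N|_{C_i}$.

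In both cases the contraction of $\sigma$ with $\tau$ vanishes on $Z$. Near a point of $C_1$, extend a lift $\tilde{\sigma}$ of $\sigma$ to a basis of $W^*$. Dividing $\tilde{\sigma}$ by an equation of $C_1$ turns it into a basis of $(\ker\sigma)^*$. So the vanishing on $Z$ shows that $\tau$ extends uniquely to $(\ker\sigma)^*$. If $\ker\sigma$ had a non-zero subsheaf of degree zero, its reflexive hull would be a direct summand of the polystable bundle $W$. It would contain $N$ or a non-zero constant section, which is impossible. The same holds for $\ker\tau$. All degrees are divisible by $d$, so Lemma \ref{lem:modify} applies with $e = d$. It gives a bundle $E$ with $c_2(E) = c_2(W) + 2\gamma_s - d$, as required.

Suppose that $E$ is not slope-stable, and let $G$ be as in that lemma. Then $G$ and $G^{\perp}$ are vector bundles with $c_1 = -H$. They are slope-stable, since their non-zero subsheaves have degree at most $-d$. As $H^0(G^{\perp}) = 0$, the space $H^0(W^*)$ injects into $H^0(G^*)$. Thus $h^0(G^*) \geq s > h^0(\OO_S(1))$, so $\rk G \geq 2$, and Corollary \ref{cor:h0} gives $\rk G \geq s-1$. In the same way $\rk G^{\perp} \geq s-1$. Then $2s - 2 \leq \rk W \leq s+2$, contrary to $s \geq 5$.
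\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{thm:main}]
If $E$ is not locally free, then passing to $E^{**}$ strictly lowers the discriminant. So we may assume that $E$ is a vector bundle. We have $H^0(E) = 0$, and Riemann--Roch reads
\[
\chi(E(k)) = r\chi(\OO_S(k)) + \ch_{2,S}(E) - e\left(k - \frac{d-4}{2}\right).
\]

(i) By stability, $H^2(E(d-3)) = \Hom(E, \OO_S(-1))^* = 0$. Moreover, $\chi(\OO_S(d-3)) = \sum_{k=0}^{d-3}\binom{k+2}{2}$. Summing Corollary \ref{cor:h0} over $1 \leq k \leq d-3$ gives
\[
\chi(E(d-3)) \leq h^0(E(d-3)) \leq r\chi(\OO_S(d-3)) - r - \sum_{k=1}^{d-3}\min\{e, k+1+a\}.
\]
The last sum equals $e(d-3) - \binom{e-1-a}{2}$. Hence
\[
-\ch_{2,S}(E) \geq r + \frac{e(d-4)}{2} - \binom{e-1-a}{2},
\]
which is the claimed bound. For $c_1(E) = -H$ it says $c_2(E) \geq \gamma_r$. If equality holds, then each summed inequality is an equality, and $k = 1$ gives $h^0(E(H))$.

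\smallskip
(ii) Now $H^2(E(d-4)) = \Hom(E, \OO_S)^* = 0$ and $\chi(\OO_S(d-4)) = 1 + \sum_{k=0}^{d-4}\binom{k+2}{2}$. Summing over $1 \leq k \leq d-4$ gives
\begin{equation}
\label{eq:degree0}
-\ch_{2,S}(E) \geq 2r + \sum_{k=1}^{d-4}\psi(k).
\end{equation}
With $\psi = 1$ this is the claim. The argument applies equally to non-trivial line bundles of degree zero.

\smallskip
(iii) We evaluate \eqref{eq:degree0} for $\psi(k) = \min\{d, n_r, k+1+a, d-2-k+a\}$. If $r \leq 6$, then $\psi(k) = n_r = \lceil r/2 \rceil$ for $1 \leq k \leq d-4$, and the right-hand side is $\kappa_r$.

Let $r \geq 7$, so that $a \geq 3$. For $j \geq 2$ we have $R(2j-1) = \binom{j+2}{2}$ and $R(2j) = \binom{j+2}{2} + 2$. Therefore $n_r = 2a-2$ if $r \leq \binom{a+1}{2} + 2$, and $n_r = 2a-1$ otherwise. For any rank with $a \geq 2$, each of $\max\{0, d-1-a-k\}$ and $\max\{0, k+2-a\}$ sums to $\binom{d-1-a}{2}$ over $1 \leq k \leq d-4$. Subtracting both from $d$ and summing yields
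\begin{equation}
\label{eq:gamma}
2\gamma_r - d = 2r + \sum_{k=1}^{d-4}\min\{d, 2a-1, k+1+a, d-2-k+a\}.
\end{equation}
If $n_r = 2a-1$ or $n_r \geq d$, this is the right-hand side of \eqref{eq:degree0}. In the remaining case $n_r = 2a-2 < d$ and $a(r-2) = a-1$. Then \eqref{eq:gamma} for the rank $r-2$ becomes
\[
2\gamma_{r-2} = 2r + \sum_{k=1}^{d-4}\min\{d+1, 2a-2, k+1+a, d-2-k+a\},
\]
which is again the right-hand side of \eqref{eq:degree0}. In both cases $c_2(E) \geq \kappa_r$.
\end{proof}

\begin{cor}
\label{cor:mukai}
Let $S \subset \P^3$ be a smooth surface of degree $d \geq 4$ over an algebraically closed field of characteristic zero. Every slope-stable sheaf $E$ of rank $r \geq 2$ on $S$ satisfies
\[
2rc_2(E) - (r-1)c_1(E)^2 \geq 2(r^2 - 1) + d - 4.
\]
\end{cor}

\begin{proof}
We may assume that $E$ is locally free. In characteristic zero, a tensor product of slope-stable bundles is polystable \cite[Theorem 3.2.11]{HL10}. Since $E$ is simple, $E \otimes E^* = \OO_S \oplus \bigoplus_i V_i$, where the $V_i$ are non-trivial slope-stable bundles of degree zero whose ranks add up to $r^2 - 1$. By \eqref{eq:degree0}, each of them satisfies $-\ch_{2,S}(V_i) \geq 2\rk V_i + d - 4$. The left-hand sides add up to $-\ch_{2,S}(E \otimes E^*) = 2rc_2(E) - (r-1)c_1(E)^2$.
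\end{proof}

\begin{thebibliography}{FKLR25}

\bibitem[BE78]{BE78} W.~Barth and G.~Elencwajg, \emph{Concernant la cohomologie des fibr\'es alg\'ebriques stables sur $\P_n(\mathbb{C})$}, in Lecture Notes in Math. 683, Springer, 1978.

\bibitem[Bei78]{Bei78} A.~A. Beilinson, \emph{Coherent sheaves on $\P^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[BMS16]{BMS16} A.~Bayer, E.~Macr\`i, and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. 206 (2016).

\bibitem[BMT14]{BMT14} A.~Bayer, E.~Macr\`i, and Y.~Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. 23 (2014).

\bibitem[Bog78]{Bog78} F.~A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978).

\bibitem[FKLR25]{FKLR25} S.~Feyzbakhsh, N.~Koseki, Z.~Liu, and N.~Rekuski, \emph{Stability conditions on Calabi--Yau threefolds via Brill--Noether theory of curves}, arXiv:2509.24990.

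\bibitem[FL21]{FL21} S.~Feyzbakhsh and C.~Li, \emph{Higher rank Clifford indices of curves on a K3 surface}, Selecta Math. 27 (2021).

\bibitem[Har80]{Har80} R.~Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. 254 (1980).

\bibitem[Har86]{Har86} R.~Hartshorne, \emph{Generalized divisors on Gorenstein curves and a theorem of Noether}, J. Math. Kyoto Univ. 26 (1986).

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Kos20]{Kos20} N.~Koseki, \emph{On the Bogomolov--Gieseker inequality for hypersurfaces in the projective spaces}, arXiv:2008.09799.

\bibitem[Lan04]{Lan04} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

\bibitem[Laz86]{Laz86} R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).

\bibitem[Li19]{Li19} C.~Li, \emph{On stability conditions for the quintic threefold}, Invent. Math. 218 (2019).

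\bibitem[Mac07]{Mac07} E.~Macr\`i, \emph{Stability conditions on curves}, Math. Res. Lett. 14 (2007).

\bibitem[Mac14]{Mac14} E.~Macr\`i, \emph{A generalized Bogomolov--Gieseker inequality for the three-dimensional projective space}, Algebra Number Theory 8 (2014).

\bibitem[MS11]{MS11} N.~Mestrano and C.~Simpson, \emph{Obstructed bundles of rank two on a quintic surface}, Internat. J. Math. 22 (2011).

\bibitem[Mu20]{Mu20} D.~Mu, \emph{New moduli spaces of one-dimensional sheaves on $\P^3$}, preprint, 2020.

\bibitem[Muk84]{Muk84} S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[OS85]{OS85} C.~Okonek and H.~Spindler, \emph{Das Spektrum torsionsfreier Garben II}, in Lecture Notes in Math. 1165, Springer, 1985.

\bibitem[Pol07]{Pol07} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).

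\bibitem[Sch21]{Sch21} B.~Schmidt, \emph{Sheaves of low rank in three dimensional projective space}, arXiv:2112.06260.

\bibitem[SS18]{SS18} B.~Schmidt and B.~Sung, \emph{Discriminants of stable rank two sheaves on some general type surfaces}, arXiv:1812.02735.

\end{thebibliography}

\end{document}
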